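\documentclass[11pt]{article}
\usepackage[a4paper, total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Or}{\mathrm{O}(3)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
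\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}
\sloppy
\title{Twist-bend ground states and spontaneous chirality in a non-local mean-field theory of bent-core liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the twist-bend nematic is the exact ground state of a molecular mean-field theory of achiral bent-core molecules in three dimensions. The free energy consists of entropy and a finite-range pair interaction which is invariant under all rigid motions and reflections. At low temperature and for any sufficiently weak, non-zero flexoelectric coupling, its minimisers among all periodic states, with arbitrary lattice of periods, are precisely the left- and right-handed heliconical states of one pitch and one cone angle. No symmetry, regularity or absence of defects is assumed of the competitors, the threshold on the coupling does not depend on the volume, and the result is stable under perturbation of the interaction. It follows that minimisers in large periodic boxes break mirror symmetry. The proof writes the limiting elastic energy as a sum of squares and null Lagrangians, and transfers this structure to the non-local energy by a local compactness argument. We conclude by finding the ground states of Meyer's director model with saturated polarisation, whenever the twist constant is the smallest Frank constant.
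\end{abstract}
\noindent\textbf{\textit{Keywords:}} Liquid crystals, Twist-bend nematic, Mean-field free energy, Symmetry breaking, Null Lagrangians

\section{Introduction}

A bent-core molecule has a long axis $n$, whose sign is immaterial, and a transverse polar axis $p$. Its orientation is therefore a point of $\mn=\{(n,p)\in\mathbb{S}^2\times\mathbb{S}^2:n\cdot p=0\}$, which we equip with its invariant probability measure $\mu$. At constant concentration a state of the fluid is a family $f(x,\cdot)$ of probability densities on $\mn$, indexed by $x\in\R^3$. Nematic and polar order are recorded by
\begin{equation}
b(x)=(Q(x),P(x))=\int_{\mn}a\,f(x,\cdot)\,d\mu,\qquad a(n,p)=\Big(\gamma_1\big(n\otimes n-\tfrac13I\big),\,\gamma_2\,p\Big),
\end{equation}
which takes values in $V=\mathrm{Sym}_0(3)\times\R^3$. The constants $\gamma_1,\gamma_2>0$ set the strengths of the two kinds of interaction. We call a function \emph{periodic} if it is periodic with respect to some three-dimensional lattice, and write $\av{\cdot}$ for its mean over a period cell. The mean-field free energy per unit volume of a periodic state at temperature $T$ is
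\begin{equation}\label{eqMeanField}
\av{T\int_{\mn}f\ln f\,d\mu-\frac12\int_{\R^3}K(z)b(x)\cdot b(x+z)\,dz}.
\end{equation}
The kernel that we have in mind is
\begin{equation}\label{eqModel}
K(z)=J(z)\big(I+\ep A(z)\big),\qquad A(z)(Q,P)\cdot(Q',P')=z\cdot(Q'P-QP'),
\end{equation}
with $J\geq0$ radial. Its first part combines the Maier--Saupe interaction with an attraction between parallel polar axes. The second part is a dipole-quadrupole, or flexoelectric, coupling of strength $\ep$, which rewards a bend of the long axes in the direction of the polarisation. Neither part distinguishes left from right.

Space cannot be filled with pure uniform bend, so this energy is frustrated. Meyer \cite{Meyer} and Dozov \cite{Dozov} proposed that such frustration may be relieved by a \emph{twist-bend} state, in which the director precesses on a cone and the polarisation rotates with it. This state is chiral although the molecules are not. It was later identified in experiments \cite{Cestari,Borshch,Chen}. It is not the only candidate, however, and the question is which structure actually minimises the energy.

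Shamid, Dhakal and Selinger \cite{SDS} compared twist-bend and splay-bend trial states in a Landau theory, and simulated a lattice model with nematic, polar and flexoelectric interactions. Shamid, Allender and Selinger \cite{SAS} posed the question for general modulations, and found parameters for which two- and three-dimensional ``polar blue phases'' do better than both. As they point out, such comparisons cannot exclude structures which are missing from the list of candidates. Further one-dimensional structures appear in \cite{LP}, and metastable Skyrmion lattices in \cite{BPA}. Molecular theories have been used to compute elastic constants and the free energy of a prescribed heliconical director \cite{GLF,OP}. Virga \cite{Virga14,Virga19} constructed elastic theories whose energy \emph{density} is minimised at heliconical distortions, so that the frustration is absent. We are not aware of a proof that the twist-bend state is a global minimiser in any molecular model, or in Meyer's flexoelectric theory.

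The rigorous theory of energies such as \eqref{eqMeanField} has concentrated on their elastic limits. Liu and Wang \cite{LW} obtained harmonic maps, Taylor obtained Oseen--Frank-type energies \cite{Taylor18} and the energy of a cholesteric \cite{Taylor20} as $\Gamma$-limits, and Canevari and Taylor \cite{CT} strengthened the convergence of minimisers. Such results are asymptotic and concern a fixed rescaled domain. They do not identify the minimisers for a fixed interaction as the volume grows.

In this work we identify them for \eqref{eqModel} and all nearby kernels, when the temperature is low and $\ep$ is small but fixed. We work throughout at constant concentration and within mean-field theory. Weak coupling makes the pitch long compared with the range of the interaction, so we make no claim about pitches of molecular size, nor about the neighbourhood of the transition from the uniaxial nematic. The simulations in \cite{SDS,SAS} suggest that some restriction on the coupling is necessary.

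\subsection{Summary of the paper}

In Section \ref{secDefs} we eliminate $f$ in favour of $b$ and measure lengths in units of $1/\ep$. With $D_zb(x)=\frac1\ep(b(x+\ep z)-b(x))$, the energy \eqref{eqMeanField} becomes $\ep^2\mf(b)$, where for the kernel \eqref{eqModel}
\begin{equation}
\mf(b)=\av{\frac1{\ep^2}\psi(b)+\int_{\R^3}J(z)\Big(\frac14|D_zb|^2-\frac12A(z)b\cdot D_zb\Big)dz}
\end{equation}
and $\psi$ is a bulk potential. We also allow a small perturbation of the kernel, and write $\delta$ for the sum of $\ep$ and the size of the perturbation.

Let $E_1,E_2,E_3$ be the standard basis of $\R^3$, let $g\in\Or$ act on $V$ by $g\cdot(Q,P)=(gQg^T,gP)$, and let $V_d\subset V$ consist of the pairs with $Q$ diagonal and $P$ parallel to $E_2$. At low temperature the unperturbed bulk potential is minimised on a single orbit $\mm=\SO\cdot b_*$, where $b_*=(\diag(s_1,s_2,s_3),\rho E_2)\in V_d$. We set
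\begin{equation}\label{eqConstants}
\begin{gathered}
k_1=\sqrt{2(s_2-s_3)^2+\rho^2},\qquad k_2=\sqrt2\,(s_1-s_3),\qquad k_3=\sqrt{2(s_1-s_2)^2+\rho^2},\\
\lambda=2\rho(s_1-s_3),
\end{gathered}
\end{equation}
and define $q_0>0$ and $\theta_0\in(0,\frac\pi2)$ by
\begin{equation}\label{eqPitch}
q_0=\frac{\lambda}{(k_1+k_3)\sqrt{k_1k_3}},\qquad \tan^2\theta_0=\frac{k_1}{k_3}.
\end{equation}

\begin{definition}\label{defHelix}
Let $q>0$, $\theta\in(0,\frac\pi2)$ and $\beta\in V_d$. For $\tau=\pm1$ put $u_\tau=(\cos\theta,0,\tau\sin\theta)$ and
\begin{equation}
h^\tau(x)=\Rot(u_\tau,\tau q\,u_\tau\cdot x)\cdot\beta,
\end{equation}
where $\Rot(u,t)$ is the rotation about $u$ through the angle $t$. The \emph{helices} with parameters $(q,\theta,\beta)$ and \emph{handedness} $\tau$ are the fields $x\mapsto g\cdot h^\tau(g^{-1}x)$ with $g\in\SO$.
\end{definition}

These are the twist-bend states. The director makes the constant angle $\theta$ with the axis $gu_\tau$, and the polarisation is orthogonal to both. Our main result is the following.

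\begin{theorem}[Twist-bend ground states]\label{thmMain}
Suppose that Assumptions \ref{assKernel} and \ref{assBulk} hold. The latter is satisfied for all $\gamma_1,\gamma_2>0$ when $T$ is sufficiently small. There are $\delta_0,c>0$, depending only on $\gamma_1,\gamma_2,T$ and $J$, with the following property. If $\delta<\delta_0$, there are parameters $(q_\ep,\theta_\ep,b_\ep)$ whose family of helices $\mh_\ep$ has a common energy $\mf_*$, and every periodic $b$ satisfies
\begin{equation}\label{eqMain}
\mf(b)-\mf_*\geq c\av{\min_{h\in\mh_\ep}\int_{B_1(x)}|b-h|^2\,dy}.
\end{equation}
The minimisers of $\mf$ among all periodic fields are exactly the elements of $\mh_\ep$. Moreover $(q_\ep,\theta_\ep,b_\ep)\to(q_0,\theta_0,b_*)$ as $\delta\to0$.
\end{theorem}

A given periodic box need not accommodate the optimal pitch, but \eqref{eqMain} still forces a choice of handedness. We measure this by the pseudoscalar
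\begin{equation}
\mathcal{C}(b)=\av{\int_{\R^3}J(z)\,z\cdot(P\times D_zP)\,dz},
\end{equation}
which changes sign under reflections.

\begin{theorem}[Breaking of mirror symmetry]\label{thmBox}
In the setting of Theorem \ref{thmMain} there is $\mathcal{C}_*>0$ such that $\mathcal{C}=\tau\mathcal{C}_*$ on the helices of handedness $\tau$. For $L\geq1$, every minimiser $b$ of $\mf$ among $L\mathbb{Z}^3$-periodic fields satisfies
\begin{equation}
0\leq\mf(b)-\mf_*\leq CL^{-2},\qquad \big|\,|\mathcal{C}(b)|-\mathcal{C}_*\big|\leq CL^{-1},
\end{equation}
with $C$ independent of $L$.
\end{theorem}

In Section \ref{secElastic} we study the formal limit of $\mf$, which is an energy for orthonormal frames. We show that a suitable multiple of the saddle-splay \emph{of the polarisation} turns it into a sum of squares, and that this sum vanishes only on helices. Both handednesses satisfy the same first-order equations. For cholesterics and chiral magnets, where the energy selects the handedness, decompositions of this kind are classical (see for example \cite{LM}).

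In Section \ref{secLocal} we construct helices which are exact critical points of $\mf$, and write $\mf-\mf_*$ as the mean of an energy localised in a ball. A compactness argument shows that this local energy controls the distance to the helices, once its first variation has been subtracted. The passage to difference quotients, and compactness by means of a mollifier dominated by the kernel, follow \cite{Taylor18} (see also \cite{BBM,Ponce}).

The subtracted term has a small coefficient, but it is linear in the distance to the helices and so cannot be absorbed locally. In Section \ref{secPeriodic} we prove that its \emph{mean} is of quadratic order, which gives both theorems. The division into good and bad regions used there is in the spirit of proofs of crystallisation \cite{Theil,FT}.

In Section \ref{secApplication} we verify Assumption \ref{assBulk} at low temperature, and treat the director model of \cite{Meyer,SDS} with polarisation of fixed length.

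\begin{theorem}[Meyer's model]\label{thmMeyer}
Let $K_1,K_3\geq K_2>0$ and $\kappa,\Lambda>0$, and put $D=K_3+2\kappa+2\sqrt{\kappa(K_2+\kappa)}$. For all periodic $n,p\in W^{1,2}_{loc}(\R^3,\mathbb{S}^2)$ with $n\cdot p=0$,
\begin{equation}\label{eqMeyer}
\av{K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+\kappa|\nabla p|^2-2\Lambda\,p\cdot(n\cdot\nabla)n}\geq-\frac{\Lambda^2}{D}.
\end{equation}
Equality holds exactly for the heliconical fields, of either handedness, with $\tan^4\theta=\kappa/(K_2+\kappa)$, $q\sin\theta\cos\theta=\Lambda/D$ and $p$ in the direction of $(n\cdot\nabla)n$.
\end{theorem}

Optimising within the heliconical family is the calculation of \cite{SDS}. The content of the theorem is that no other field does as well.

\subsection{Definitions and assumptions}\label{secDefs}

\begin{assumption}[The interaction]\label{assKernel}
The function $J\geq0$ is radial, bounded, compactly supported, and bounded away from zero on some open set. Units are chosen so that $\int J\,dz=1$ and $\int J\,z\otimes z\,dz=I$. For some $\ep>0$,
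\begin{equation}
K(z)=J(z)\big(I+H^+(z)+\ep A(z)+\ep H^-(z)\big),
\end{equation}
where $H^\pm$ are bounded measurable functions with values in the linear operators on $V$, such that $H^\pm(z)^T=H^\pm(-z)=\pm H^\pm(z)$ and $H^\pm(gz)(g\cdot b)=g\cdot(H^\pm(z)b)$ for $g\in\Or$. We put $\delta=\ep+\|H^+\|_\infty+\|H^-\|_\infty$.
\end{assumption}

Let $\mq$ be the set of moments $\int af\,d\mu$ of probability densities $f$ on $\mn$, and let $\psi_s(b)$ be the least value of $\int f\ln f\,d\mu$ among densities with moment $b$. The constant function and the components of $a$ are linearly independent analytic functions on the connected manifold $\mn$. We may therefore quote the following from \cite{Taylor16}, which extends \cite{BM}.

\begin{proposition}\label{propEntropy}
The set $\mq$ is open, bounded and convex. The function $\psi_s$ is smooth and strictly convex on $\mq$, tends to $+\infty$ at $\partial\mq$, and is the convex conjugate of $v\mapsto\ln\int e^{v\cdot a}\,d\mu$. The minimum defining $\psi_s(b)$ is attained only by the density proportional to $\exp(\nabla\psi_s(b)\cdot a)$.
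\end{proposition}

We set $\psi_s=+\infty$ on $\partial\mq$, and by a \emph{field} we mean a measurable map $\R^3\to\overline{\mq}$. Define
\begin{equation}
\begin{split}
\psi^0(b)&=T\psi_s(b)-\tfrac12|b|^2,\qquad \psi(b)=\psi^0(b)-\tfrac12\Big(\int JH^+\,dz\Big)b\cdot b,\\
\mathsf{W}[b]&=\int_{\R^3}J\Big(\tfrac14(I+H^+)D_zb\cdot D_zb-\tfrac12(A+H^-)b\cdot D_zb\Big)dz,\\
\mf(b)&=\av{\ep^{-2}\psi(b)+\mathsf{W}[b]}.
\end{split}
\end{equation}
Complete the square in the symmetric part of $K$, and note that $(A+H^-)b\cdot b=0$. This shows that \eqref{eqMeanField} is at least $\ep^2\mf(b(\cdot/\ep))$, with equality exactly when $f(x,\cdot)$ is almost everywhere the density in Proposition \ref{propEntropy}. Hence the minimisers of \eqref{eqMeanField} and of $\mf$ are in one-to-one correspondence.

\begin{assumption}[Polar bulk phase]\label{assBulk}
The minimisers of $\psi^0$ form a single orbit $\mm=\SO\cdot b_*$, where $b_*=(\diag(s_1,s_2,s_3),\rho E_2)$ with $\rho>0$ and $s_1>\max(s_2,s_3)$. The Hessian of $\psi^0$ at $b_*$ is positive definite on the normal space of $\mm$.
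\end{assumption}

If $\beta\in V_d$ is close to $b_*$, its stabiliser in $\SO$ is $\{I,\sigma\}$, where $\sigma=\diag(-1,1,-1)$. Each point of its orbit is thus $R\cdot\beta$ for exactly two \emph{frames}, $R$ and $R\sigma$. A $W^{1,2}$ line field on a ball can be oriented by a $W^{1,2}$ unit vector field \cite{BZ}. Applying this to the leading eigenspace of $Q$, we see that every $b\in W^{1,2}(B,\mm)$ on a ball $B$ is $R\cdot b_*$ for some $R\in W^{1,2}(B,\SO)$.

We write $B_r=B_r(0)$, $\partial_\xi=\xi\cdot\nabla$, and $[v]$ for the matrix of $v\times\cdot$. Positive constants $c,C$ depend only on $\gamma_1,\gamma_2,T$ and $J$, and in particular never on the lattice of periods. Objects with a subscript $\ep$ may also depend on $H^\pm$, and $\delta$ is always taken sufficiently small.

\section{The elastic limit}\label{secElastic}

Let $B$ be a ball, and let $R\in W^{1,2}(B,\SO)$ have columns $e_1,e_2,e_3$. Define vector fields $\omega_1,\omega_2,\omega_3$ by
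\begin{equation}\label{eqFrame}
\partial_\xi e_2=(\omega_1\cdot\xi)e_3-(\omega_3\cdot\xi)e_1
\end{equation}
and its cyclic permutations, and let $\Omega$ be the matrix with entries $\omega_{ij}=\omega_i\cdot e_j$. Equivalently,
\begin{equation}\label{eqODE}
\partial_\xi R=R\,[\Omega R^T\xi].
\end{equation}
Replacing $R$ by $R\sigma$ replaces $\Omega$ by $\sigma\Omega\sigma$. The entry $\omega_{31}=e_2\cdot(e_1\cdot\nabla)e_1$ is the bend of $e_1$ in the direction $e_2$.

The frame $g\Rot(u_\tau,\tau q\,u_\tau\cdot g^{-1}x)$ of a helix has the constant matrix $\Omega=\tau q\,u_\tau\otimes u_\tau$. Conversely, by uniqueness for \eqref{eqODE} along segments, every frame with this constant matrix is of that form. We call such frames \emph{helical}.

\subsection{A sum of squares}

Let $M_i$ be the minor of $\Omega$ obtained by deleting row $i$ and column $i$, so that for instance $M_2=\omega_{11}\omega_{33}-\omega_{13}\omega_{31}$. Put
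\begin{equation}
X_i=\omega_i\times e_i,\qquad Y_i=e_i\dv e_i-(e_i\cdot\nabla)e_i.
\end{equation}
The next lemma collects forms of the saddle-splay identity \cite{HKL} and of the structure equations of a moving frame.

\begin{lemma}\label{lemNull}
The following identities and their cyclic permutations hold in the sense of distributions:
\begin{equation}
\dv e_2=\omega_{13}-\omega_{31},\quad \dv Y_2=2M_2,\quad \dv X_2=M_1+M_3-M_2,\quad \curl\omega_1=-\omega_2\times\omega_3.
\end{equation}
\end{lemma}
\begin{proof}
The first is immediate from \eqref{eqFrame}. Any $W^{1,2}$ vector field $v$ satisfies
\begin{equation}\label{eqSaddle}
\dv\big(v\dv v-(v\cdot\nabla)v\big)=(\dv v)^2-\tr\big((\nabla v)^2\big),
\end{equation}
by approximation with smooth fields. For $v=e_2$ the right-hand side is $2M_2$. Next,
\begin{equation}\label{eqX}
X_1=\omega_{13}e_2-\omega_{12}e_3,\qquad X_3=\omega_{32}e_1-\omega_{31}e_2,
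\end{equation}
so that $Y_2=X_1+X_3$. By cyclic symmetry $2X_2=Y_1+Y_3-Y_2$, which gives the third identity. Finally $\omega_1=\sum_l(e_3)_l\nabla(e_2)_l$, so $\curl\omega_1=\sum_l\nabla(e_3)_l\times\nabla(e_2)_l=-\omega_2\times\omega_3$.
\end{proof}

Until Section \ref{secLagrangian}, $k_1,k_2,k_3,\lambda$ may be any positive numbers, with $q_0,\theta_0$ given by \eqref{eqPitch}. Let $c_*=\lambda/(k_1+k_3)$ and
\begin{equation}
\ms(\Omega)=k_2^2|\omega_2|^2+k_1^2\omega_{12}^2+k_3^2\omega_{32}^2+(k_1\omega_{11}-k_3\omega_{33})^2+(k_1\omega_{13}+k_3\omega_{31}-c_*)^2.
\end{equation}

\begin{proposition}\label{propSquares}
We have
\begin{equation}
\sum_{i=1}^3k_i^2|\omega_i|^2-2\lambda\omega_{31}=\ms(\Omega)-c_*^2+2k_1k_3M_2+2c_*k_1\dv e_2.
\end{equation}
\end{proposition}
\begin{proof}
Expanding the squares gives $\ms=\sum k_i^2|\omega_i|^2-2k_1k_3M_2-2c_*(k_1\omega_{13}+k_3\omega_{31})+c_*^2$. It remains to note that $k_1\omega_{13}+k_3\omega_{31}=(k_1+k_3)\omega_{31}+k_1\dv e_2$.
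\end{proof}

\subsection{Rigidity}

The equation $\ms=0$ imposes only seven conditions on the nine entries of $\Omega$. Compatibility supplies the other two.

\begin{proposition}\label{propRigid}
A frame $R\in W^{1,2}(B,\SO)$ satisfies $\ms(\Omega)=0$ almost everywhere if and only if it is helical with parameters $(q_0,\theta_0)$.
\end{proposition}
\begin{proof}
One checks directly that these helical frames have $\ms=0$. Conversely, suppose $\ms=0$. Since $\omega_2=0$, we have $X_2=0$ and $M_1=M_3=0$. Lemma \ref{lemNull} then gives $M_2=0$, and hence $\dv X_1=\dv X_3=0$. By \eqref{eqX},
\begin{equation}\label{eqHidden}
k_1X_1-k_3X_3-c_*e_2=(k_1\omega_{13}+k_3\omega_{31}-c_*)e_2-k_1\omega_{12}e_3-k_3\omega_{32}e_1.
\end{equation}
The right-hand side vanishes, so $\dv e_2=0$. Therefore $\omega_{13}=\omega_{31}=t$, where $t=c_*/(k_1+k_3)$. From $\omega_{11}\omega_{33}=t^2$ and $k_1\omega_{11}=k_3\omega_{33}$ we obtain
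\begin{equation}
\omega_1=\tau t\sqrt{k_3/k_1}\,e_1+te_3,\qquad \omega_3=te_1+\tau t\sqrt{k_1/k_3}\,e_3
\end{equation}
for some measurable $\tau:B\to\{\pm1\}$. This says that $\Omega=\tau q_0u_\tau\otimes u_\tau$ with $\theta=\theta_0$. In particular $R$ is Lipschitz.

It remains to show that $\tau$ is constant. Lemma \ref{lemNull} gives $\curl\omega_1=\curl\omega_3=0$, so $\curl(\tau e_1)$ and $\curl(\tau e_3)$ are bounded functions. Any test vector field can be written as $\phi=e_1\times\phi'+e_3\times\phi''$, with the Lipschitz fields $\phi'=\phi\times e_1$ and $\phi''=-(\phi\cdot e_1)e_2$. Using $\dv(e\times\phi')=\phi'\cdot\curl e-e\cdot\curl\phi'$, we find $|\int\tau\dv\phi|\leq C\|\phi\|_{L^1}$. Thus $\tau$ is Lipschitz, and so constant.
\end{proof}

We also need the infinitesimal version. Let $R$ be helical with parameters $(q_0,\theta_0)$. For a vector field $\vartheta$, let a dot denote the derivative at $t=0$ along the frames $e^{t[\vartheta]}R$. From \eqref{eqODE},
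\begin{equation}\label{eqDot}
\dot\Omega=R^T\big(\nabla\vartheta+R\Omega R^T[\vartheta]\big)R,
\end{equation}
which makes sense for $\vartheta\in W^{1,2}$. Let $\ms'$ be the quadratic form obtained from $\ms$ by deleting $c_*$.

\begin{proposition}\label{propLinRigid}
If $\vartheta\in W^{1,2}(B_r,\R^3)$ and $\ms'(\dot\Omega)=0$ almost everywhere, then there is $\vartheta_0\in\R^3$ such that $\dot R(x)=\frac{d}{dt}\big|_{t=0}e^{t[\vartheta_0]}R(e^{-t[\vartheta_0]}x)$ in $B_r$.
\end{proposition}
\begin{proof}
Differentiating the identities of Lemma \ref{lemNull} gives linear differential identities for smooth $\vartheta$, which extend to $W^{1,2}$ by density. Every term of $X_2$, $M_1$, $M_3$ and of the right-hand side of \eqref{eqHidden} contains a factor which vanishes at $t=0$ together with its derivative. As in the previous proof we obtain first $\dot M_2=0$, then $\dv\dot X_1=\dv\dot X_3=0$, and then $\dot\omega_{13}=\dot\omega_{31}$. Since $k_1\dot\omega_{13}+k_3\dot\omega_{31}=0$, both vanish. Now $\dot M_2=0$ reads $\omega_{33}\dot\omega_{11}+\omega_{11}\dot\omega_{33}=0$. As $\omega_{11}\omega_{33}>0$ and $k_1\dot\omega_{11}=k_3\dot\omega_{33}$, we conclude that $\dot\Omega=0$.

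By \eqref{eqDot}, $\vartheta$ is then smooth and determined by $\vartheta(0)$. The variation in the statement is through helical frames, so it also has $\dot\Omega=0$. The two agree when $\vartheta_0=\vartheta(0)$.
\end{proof}

\subsection{The limiting Lagrangian}\label{secLagrangian}

We now take the constants in \eqref{eqConstants}. For smooth $b$, the density $\mathsf{W}[b]$ converges as $\delta\to0$ to
\begin{equation}
W(b,\nabla b)=\tfrac14|\nabla b|^2-\tfrac12\sum_iA(E_i)b\cdot\partial_ib=\tfrac14|\nabla b|^2-\tfrac12\big(P\cdot\dv Q-Q:\nabla P\big).
\end{equation}

\begin{lemma}\label{lemLagrangian}
Let $c'=\frac12(c_*k_1/\rho-s_2+2s_3)$ and
\begin{equation}
\my^0(b,\nabla b)=\frac{k_1k_3}{4\rho^2}\big(P\dv P-(P\cdot\nabla)P\big)+c'P.
\end{equation}
If $b=R\cdot b_*$, then $W(b,\nabla b)+\frac14c_*^2=\frac14\ms(\Omega)+\dv\my^0(b,\nabla b)$.
\end{lemma}
\begin{proof}
Here $Q=\sum s_ie_i\otimes e_i$ and $P=\rho e_2$. From \eqref{eqFrame} we find $|\nabla b|^2=\sum k_i^2|\omega_i|^2$ and $Q:\nabla P=\rho(s_3\omega_{13}-s_1\omega_{31})$. Also $P\cdot\dv Q+Q:\nabla P=\dv(QP)=\rho s_2\dv e_2$. Hence
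\begin{equation}
4W=\sum_ik_i^2|\omega_i|^2-2\lambda\omega_{31}-2\rho(s_2-2s_3)\dv e_2,
\end{equation}
and the result follows from Proposition \ref{propSquares} and Lemma \ref{lemNull}.
\end{proof}

\section{Helices of the non-local energy}\label{secLocal}

\subsection{Exact critical points}

For $(q,u,\beta)\in\R\times\mathbb{S}^2\times\mq$ consider the field $h(x)=\Rot(u,q\,u\cdot x)\cdot\beta$. It is periodic, and translating it by $y$ has the same effect as rotating it about $u$ through $q\,u\cdot y$. Its energy density is therefore constant, and
\begin{equation}
\mf(h)=\mathcal{E}(q,u,\beta):=\ep^{-2}\psi(\beta)+\tilde{\mathcal{E}}(q,u,\beta),\qquad \tilde{\mathcal{E}}(q,u,\beta)=\mathsf{W}[h](0).
\end{equation}
Since $D_zh(0)=\int_0^1\partial_zh(t\ep z)\,dt$, the function $\tilde{\mathcal{E}}$ is smooth, and converges to $W(h,\nabla h)(0)$ as $\delta\to0$, locally uniformly with all derivatives. We write $u(\theta)=(\cos\theta,0,\sin\theta)$.

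\begin{proposition}\label{propHelix}
There are $(q_\ep,\theta_\ep,b_\ep)\in\R\times\R\times V_d$, converging to $(q_0,\theta_0,b_*)$ as $\delta\to0$, at which $\mathcal{E}(q,u(\theta),\beta)$ is stationary in $q$, $\theta$ and $\beta\in V$. The helices with these parameters all have the same energy and solve the Euler--Lagrange equation of $\mf$. Furthermore $\ep^{-2}\nabla\psi(b_\ep)$ converges as $\delta\to0$.
\end{proposition}
\begin{proof}
Fix a small closed product neighbourhood of $(q_0,\theta_0,b_*)$ in $\R\times\R\times V_d$ whose last factor meets $\mm$ only at $b_*$. Let $(q_\ep,\theta_\ep,b_\ep)$ minimise $\mathcal{E}$ there. As $\tilde{\mathcal{E}}$ is bounded, $\psi(b_\ep)\leq\psi(b_*)+C\ep^2$, so $b_\ep\to b_*$. We also have $\tilde{\mathcal{E}}(q_\ep,u(\theta_\ep),b_\ep)\leq\tilde{\mathcal{E}}(q_0,u(\theta_0),b_\ep)$. Helical frames have $M_2=\dv e_2=0$, so by Lemma \ref{lemLagrangian} the limit of $\tilde{\mathcal{E}}(q,u,b_*)$ is $\frac14(\ms(q\,u\otimes u)-c_*^2)$. By Proposition \ref{propRigid}, $(q_\ep,\theta_\ep)\to(q_0,\theta_0)$. The minimiser is therefore interior for small $\delta$.

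Let $v=\nabla_\beta\mathcal{E}\in V$ at this point. We have $\mathcal{E}(q,gu,g\cdot\beta)=\mathcal{E}(q,u,\beta)=\mathcal{E}(q,-u,\beta)$ for $g\in\SO$. Since $\sigma u(\theta)=-u(\theta)$ and $\sigma\cdot b_\ep=b_\ep$, the vector $v$ is fixed by $\sigma$. The fixed space of $\sigma$ is spanned by $V_d$ and the infinitesimal rotation of $b_\ep$ about $E_2$. Rotating $\beta$ about $E_2$ is equivalent to changing $\theta$, so $v$ is orthogonal to this space. Thus $v=0$, and $\ep^{-2}\nabla\psi(b_\ep)=-\nabla_\beta\tilde{\mathcal{E}}$ converges.

By covariance under rigid motions, the Euler--Lagrange expression of $h$ has the form $\Rot(u,q\,u\cdot x)\cdot v'$ for some $v'\in V$. Testing it against variations of $\beta$ shows that $v'=v=0$. The remaining helices are rotations of $h$ or of its image under the reflection $\diag(1,1,-1)$.
\end{proof}

We denote these helices by $\mh_\ep$ and their energy by $\mf_*$, and put $\mm_\ep=\SO\cdot b_\ep$. From now on $h^\tau$ and $\Omega^\tau=\tau q_\ep u_\tau\otimes u_\tau$ refer to these parameters. The helices with parameters $(q_0,\theta_0,b_*)$ are denoted by $\mh_0$. The element of $\mh_\ep$ with handedness $\tau$ and frame $R$ at $y$ is
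\begin{equation}\label{eqThrough}
x\mapsto R\cdot h^\tau\big(R^T(x-y)\big).
\end{equation}
In particular, as $\delta\to0$ any sequence of helices has a subsequence converging in $C^\infty_{loc}$ to an element of $\mh_0$.

\begin{lemma}\label{lemCompare}
Let $h,h'\in\mh_\ep$, let $B'$ be a ball of radius $25$, and let $B\subset B'$ be a ball of radius $\frac12$. If $h,h'$ have the same handedness, then $\|h-h'\|_{C^1(B')}\leq C|h(y)-h'(y)|$ for all $y\in B'$. Otherwise $\|h-h'\|_{L^2(B)}\geq c$. In both cases $\|h-h'\|_{C^1(B')}\leq C\|h-h'\|_{L^2(B)}$.
\end{lemma}
\begin{proof}
The frames of $h,h'$ at $y$ can be chosen within $C|h(y)-h'(y)|$ of each other, so the first claim follows from \eqref{eqThrough}. Elements of $\mh_0$ of opposite handedness have opposite signs of $\omega_{11}$ and cannot agree on a ball, so the second follows by compactness. The third is a consequence of these two.
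\end{proof}

The helices do not take values at the minimum of $\psi$. We correct this by moving a bounded term out of the stiff part of the energy.

\begin{lemma}\label{lemPotential}
There are $\Or$-invariant polynomials $\Pi_\ep$ of degree at most three, vanishing on $\mm_\ep$ and converging to a polynomial $\Pi_0$ as $\delta\to0$, such that $\psi_\ep=\psi-\psi(b_\ep)-\ep^2\Pi_\ep$ vanishes on $\mm_\ep$ together with its gradient, and
\begin{equation}\label{eqStiff}
\psi_\ep(b)\geq c\dist(b,\mm_\ep)^2\qquad\text{for all }b\in\overline{\mq}.
\end{equation}
\end{lemma}
\begin{proof}
The space $V_d$ is the common fixed space of $\diag(-1,1,1)$ and $\diag(1,1,-1)$, so it contains $\nabla\psi(b_\ep)$. Because $\rho>0$ and $s_1\neq s_3$, the gradients of $|Q|^2$, $|P|^2$ and $P\cdot QP$ form a basis of $V_d$ at $b_*$, and so also at $b_\ep$. Let $\Pi_\ep$ be the linear combination of these invariants and a constant for which $\Pi_\ep(b_\ep)=0$ and $\nabla\Pi_\ep(b_\ep)=\ep^{-2}\nabla\psi(b_\ep)$. Its coefficients converge by Proposition \ref{propHelix}.

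Now $\psi_\ep-(\psi^0-\min\psi^0)$ is a polynomial whose coefficients tend to zero, and the normal space of $\mm_\ep$ at $b_\ep$ converges to that of $\mm$ at $b_*$. Taylor's theorem and Assumption \ref{assBulk} give \eqref{eqStiff} within a fixed distance of $\mm_\ep$. Beyond that distance $\psi_\ep$ is bounded below by a positive constant.
\end{proof}

The excess energy can now be written as $\mf(b)-\mf_*=\av{\mathsf{e}[b]}$, where
\begin{equation}
\mathsf{e}[b]=\ep^{-2}\psi_\ep(b)+\Pi_\ep(b)+\mathsf{W}[b]-W_*.
\end{equation}
The constant $W_*$ is the value of $\mathsf{W}$ on $\mh_\ep$, and tends to $-\frac14c_*^2$. Since $\nabla\psi_\ep=0$ on $\mm_\ep$, we may let $\delta\to0$ in the Euler--Lagrange equation. This shows that the elements of $\mh_0$ solve the unconstrained Euler--Lagrange equation of $W+\Pi_0$.

\subsection{The localised energy}

Our aim is to localise $\mf-\mf_*$ in such a way that the helices remain almost critical. Let $\tilde W(b,\xi)$, for $b\in V$ and $\xi=(\xi_1,\xi_2,\xi_3)\in V^3$, be the Lagrangian
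\begin{equation}
\tilde W=W+\Pi_0+\tfrac14c_*^2-\dv\my^0,
\end{equation}
where $\dv\my^0$ is expressed in first derivatives by \eqref{eqSaddle}. It is a quadratic polynomial in $\xi$. By Lemma \ref{lemLagrangian}, it equals $\frac14\ms$ when $b\in\mm$ and each $\xi_i$ is tangent to $\mm$ at $b$.

Let $\nu:V\to V$ be a smooth $\Or$-equivariant map which equals $b-\pi(b)$ near $\mm$, where $\pi$ is the nearest point projection onto $\mm$. Define
\begin{equation}
\my_i(b,\xi)=\my^0_i(b,\xi)+\tilde W_{\xi_i}(b,\xi)\cdot\nu(b).
\end{equation}
This is smooth in $b$, affine in $\xi$, and transforms as a vector. Fix a smooth radial $\chi\geq0$ with $\int\chi=1$ which is positive exactly on $B_2$. With $\nabla_\ep b=\int J(z)\,D_zb\otimes z\,dz$, we put
\begin{equation}
\Phi(b)=\int\chi\,\mathsf{e}[b]+\nabla\chi\cdot\my(b,\nabla_\ep b)\,dy,\qquad \Phi_x(b)=\Phi(b(x+\cdot)).
\end{equation}
As $\int\nabla\chi=0$, every periodic field satisfies
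\begin{equation}\label{eqAverage}
\av{\Phi_x(b)}=\mf(b)-\mf_*.
\end{equation}
If we omit the term in $\psi_\ep$, the local counterpart of $\Phi$, defined for bounded $b\in W^{1,2}(B_3,V)$, is
\begin{equation}\label{eqPhiZero}
\begin{split}
\Phi^0(b)&=\int\chi\big(W+\Pi_0+\tfrac14c_*^2\big)+\nabla\chi\cdot\my(b,\nabla b)\,dy\\
&=\int\chi\,\tilde W+\sum_i\partial_i\chi\,\tilde W_{\xi_i}\cdot\nu(b)\,dy.
\end{split}
\end{equation}
In particular
\begin{equation}\label{eqPhiSquares}
\Phi^0(b)=\frac14\int\chi\,\ms(\Omega)\,dy\qquad\text{for }b\in W^{1,2}(B_3,\mm).
\end{equation}

\begin{proposition}\label{propFirst}
For $h\in\mh_0$, the first variation $D\Phi^0(h)$ vanishes on all $V$-valued variations. For $h\in\mh_\ep$ we have $\Phi_x(h)=0$ and
\begin{equation}
D\Phi_x(h)v=\int m(h;x,y)\cdot v(y)\,dy,
\end{equation}
where $m$ is smooth and vanishes for $|x-y|\geq3$. There is $\eta=\eta(\delta)$, tending to zero with $\delta$, such that for $h,h'\in\mh_\ep$
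\begin{equation}\label{eqm}
\begin{gathered}
|m(h;x,y)|\leq\eta,\qquad |m(h;x,y)-m(h';x,y)|\leq C\eta\|h-h'\|_{C^1(B_1(x))},\\
\int_{\R^3}m(h;x,y)\,dx=0.
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Let $h\in\mh_0$. Then $\nabla h$ minimises $\tilde W(h,\cdot)$ among tangent $\xi$, so each $\tilde W_{\xi_i}(h,\nabla h)$ is normal to $\mm$. Also $\nu(h)=0$, and $D\nu(h)$ is the normal projection. From \eqref{eqPhiZero},
\begin{equation}
D\Phi^0(h)v=\int\chi\,\tilde W_b\cdot v+\sum_i\tilde W_{\xi_i}\cdot\partial_i(\chi v)\,dy.
\end{equation}
This vanishes because $h$ solves the Euler--Lagrange equation of $W+\Pi_0$, which differs from $\tilde W$ by a null Lagrangian.

Now let $h\in\mh_\ep$. The functional $\Phi$ is invariant under rotations, and translates of $h$ are rotations of $h$. So $\Phi_x(h)$ is independent of $x$, and is zero by \eqref{eqAverage}. The term in $\psi_\ep$ does not contribute to the first variation. In the other terms we move difference quotients off $v$ by means of
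\begin{equation}\label{eqParts}
\int F\cdot D_zv\,dy=\int D_{-z}F\cdot v\,dy.
\end{equation}
This expresses $m(h;0,\cdot)$ through the smooth functions $\chi$ and $h$ and their difference quotients. If $\delta\to0$ and $h$ converges to an element of $\mh_0$, then $m(h;0,\cdot)$ converges in $C^1$ to the kernel of $D\Phi^0$, which is zero. By compactness, $\|m(h;0,\cdot)\|_{C^1}\leq\eta(\delta)\to0$.

If $h$ has handedness $\tau$ and frame $R$ at $x$, then $m(h;x,y)=R\cdot m(h^\tau;0,R^T(y-x))$. Together with Lemma \ref{lemCompare} this gives the first line of \eqref{eqm}. Finally, since $\int\chi=1$ and $\int\nabla\chi=0$, the integral of $m(h;x,y)$ over $x$ is the Euler--Lagrange expression of $h$ at $y$, which vanishes.
\end{proof}

\subsection{Estimates and compactness}

We measure the distance from a field $b$ to a helix $h$ on a ball $B$ by
\begin{equation}
\md(b,h;B)=\int_B\Big(|b-h|^2+\ep^{-2}\psi_\ep(b)+\int J|D_z(b-h)|^2\,dz\Big)dy,
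\end{equation}
and put $G_r(x)=G_r[b](x)=\min_{h\in\mh_\ep}\md(b,h;B_r(x))$. The following is a local form of the compactness argument in \cite[Section 2]{Taylor18}.

\begin{lemma}\label{lemCompact}
Let $\ep_j\to0$, and let $w_j\in L^\infty(\R^3,V)$ satisfy $\int_{B_3}\big(|w_j|^2+\int J|D_zw_j|^2dz\big)dy\leq1$, the quotients being formed with $\ep_j$. Along a subsequence, $w_j\to w$ in $L^2(B_3)$ for some $w\in W^{1,2}(B_3,V)$, and $D_zw_j\rightharpoonup\partial_zw$ in $L^2(B_3\times\R^3,J\,dy\,dz)$. In particular $\nabla_{\ep_j}w_j\rightharpoonup\nabla w$ in $L^2(B_3)$.
\end{lemma}
\begin{proof}
Choose $\varphi\in C_c^\infty(\R^3)$ with $\int\varphi=1$ and $|\varphi|+|\nabla\varphi|\leq CJ$. The functions $\bar w_j(y)=\int\varphi(z)w_j(y+\ep_jz)\,dz$ satisfy
\begin{equation}
\bar w_j-w_j=\ep_j\int\varphi\,D_zw_j\,dz,\qquad \nabla\bar w_j=-\int D_zw_j\otimes\nabla\varphi\,dz.
\end{equation}
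Thus $\bar w_j$ is bounded in $W^{1,2}(B_3)$ and $\bar w_j-w_j\to0$ in $L^2(B_3)$, and Rellich's theorem applies. The weak limit of $D_zw_j$ is identified by using \eqref{eqParts} with smooth test functions.
\end{proof}

We write $\Psi(b,h)=\Phi(b)-D\Phi(h)(b-h)$ for the localised energy with its linear part removed.

\begin{proposition}\label{propCoercive}
Let $\delta_j\to0$, and let $b_j$ be fields and $h_j\in\mh_{\ep_j}$ be helices with $0<d_j:=\md(b_j,h_j;B_3)^{1/2}<\infty$. Then
\begin{equation}
\liminf_{j\to\infty}d_j^{-2}\Psi(b_j,h_j)\geq0.
\end{equation}
If $d_j^{-2}\Psi(b_j,h_j)\to0$, then $d_j^{-2}G_1[b_j](0)\to0$.
\end{proposition}
\begin{proof}
It suffices to argue along subsequences. Put $v_j=b_j-h_j$ and $w_j=v_j/d_j$. We may assume that $h_j\to h\in\mh_0$, that $d_j\to d\in[0,\infty]$, and that $w_j\to w$ as in Lemma \ref{lemCompact} and almost everywhere in $B_3$.

Apart from the terms in $\psi_\ep$, in $\frac14|D_zb|^2$ and in $H^\pm$, the integrand of $\Phi$ has the form $\Gamma(y,b)\cdot\nabla_\ep b+\Theta(y,b)$. Here $\Gamma$ and $\Theta$ are smooth, vanish for $y\notin B_2$, and converge with all derivatives as $\delta\to0$. The terms in $H^\pm$ are quadratic forms in $b$, and contribute $O(\delta_jd_j^2)$ to $\Psi$. Therefore
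\begin{equation}
d_j^{-2}\Psi(b_j,h_j)=\int\chi\Big(\frac{\psi_{\ep_j}(b_j)}{\ep_j^2d_j^2}+\frac14\int J|D_zw_j|^2dz\Big)dy+r_j+O(\delta_j),
\end{equation}
where, suppressing the argument $y$,
\begin{equation}
\begin{split}
d_j^2r_j=\int&\big(\Gamma(b_j)-\Gamma(h_j)\big)\cdot\nabla_{\ep_j}v_j+\big(\Gamma(b_j)-\Gamma(h_j)-\Gamma_b(h_j)v_j\big)\cdot\nabla_{\ep_j}h_j\\
&+\Theta(b_j)-\Theta(h_j)-\Theta_b(h_j)v_j\,dy.
\end{split}
\end{equation}
By Taylor's formula, the integrand of $r_j$ is the sum of a bilinear form in $(w_j,\nabla_{\ep_j}w_j)$ and a quadratic form in $w_j$, with uniformly bounded coefficients. If $d<\infty$, these coefficients converge almost everywhere, so $r_j$ converges to a limit $r$ by Lemma \ref{lemCompact}. If $d=\infty$, then $w_j\to0$ uniformly because $v_j$ is bounded, and $r_j\to r=0$. Using the weak convergence of $D_zw_j$, we arrive at
\begin{equation}\label{eqSplit}
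d_j^{-2}\Psi(b_j,h_j)=I+\int\chi\Big(\frac{\psi_{\ep_j}(b_j)}{\ep_j^2d_j^2}+\frac14\int J|D_zw_j-\partial_zw|^2dz\Big)dy+o(1),
\end{equation}
with $I=\frac14\int\chi|\nabla w|^2\,dy+r$.

We claim that $I\geq0$, and that if $I=0$ there are $h_j'\in\mh_{\ep_j}$ with
\begin{equation}\label{eqRecover}
(h_j'-h_j)/d_j\to w\quad\text{in }C^1(B_2).
\end{equation}
This will prove the proposition. Indeed, the integral in \eqref{eqSplit} is non-negative. If the left-hand side tends to zero, then $I=0$ and the integral tends to zero. As $\chi\geq c$ on $B_1$, \eqref{eqRecover} then gives $d_j^{-2}\md(b_j,h_j';B_1)\to0$.

\emph{Case $d=\infty$.} Here $w=0$ and $I=0$, and we take $h_j'=h_j$.

\emph{Case $0<d<\infty$.} The limit $b=h+dw$ of $b_j$ lies in $W^{1,2}(B_3,\mm)$ by \eqref{eqStiff}. By Proposition \ref{propFirst} and \eqref{eqPhiSquares},
\begin{equation}
d^2I=\Phi^0(b)-\Phi^0(h)-D\Phi^0(h)(b-h)=\frac14\int\chi\,\ms(\Omega)\,dy\geq0.
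\end{equation}
If $I=0$, then by Proposition \ref{propRigid} $b$ agrees on $B_2$ with some $h'\in\mh_0$, and we take $h_j'\to h'$.

\emph{Case $d=0$.} The component of $v_j$ normal to $\mm_{\ep_j}$ at $h_j$ is at most $\dist(b_j,\mm_{\ep_j})+C|v_j|^2$ in size, and $d_j^{-1}\dist(b_j,\mm_{\ep_j})\to0$ in $L^2(B_3)$ by \eqref{eqStiff}. So $w$ is tangent to $\mm$ along $h$. Thus $w=\frac{d}{dt}\big|_{t=0}e^{t[\vartheta]}\cdot h$ for some $\vartheta\in W^{1,2}(B_3,\R^3)$. In this case $I=\frac12D^2\Phi^0(h)(w,w)$, a quadratic form which is continuous on $W^{1,2}$. For smooth $\vartheta$, expand \eqref{eqPhiSquares} along $e^{t[\vartheta]}\cdot h$ to second order in $t$. Since $D\Phi^0(h)=0$, this gives
\begin{equation}
I=\frac14\int\chi\,\ms'(\dot\Omega)\,dy,
\end{equation}
and the identity extends to all $\vartheta\in W^{1,2}$ by density. Hence $I\geq0$. If $I=0$, take $\vartheta_0$ from Proposition \ref{propLinRigid} on $B_2$, and put $g_j=e^{d_j[\vartheta_0]}$. Then $h_j'(y)=g_j\cdot h_j(g_j^{-1}y)$ satisfies \eqref{eqRecover}.
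\end{proof}

\begin{corollary}\label{corLocal}
For each $\alpha\in(0,1)$ there are $c_\alpha,\delta_\alpha>0$ such that, if $\delta<\delta_\alpha$, $h\in\mh_\ep$ and $\md(b,h;B_3)<\infty$, then
\begin{equation}
\Psi(b,h)\geq c_\alpha\big(G_1(0)-\alpha\,\md(b,h;B_3)\big).
\end{equation}
\end{corollary}
\begin{proof}
Write $\md=\md(b,h;B_3)$. If $\md=0$, both sides vanish. By the second assertion of Proposition \ref{propCoercive}, together with the first, there is $c_\alpha>0$ such that for small $\delta$ the inequality $G_1(0)\geq\frac\alpha2\md$ implies $\Psi\geq c_\alpha\md\geq c_\alpha G_1(0)$. By the first assertion, $\Psi\geq-\frac12\alpha c_\alpha\md$ always holds once $\delta$ is small enough. This covers the case $G_1(0)<\frac\alpha2\md$.
\end{proof}

\section{Periodic domains}\label{secPeriodic}

Throughout this section $b$ is a periodic field with $\mf(b)<\infty$. The functions $G_r$ are then finite, continuous and periodic. We abbreviate $G=G_{20}$. Let $h^*_x$ be a helix attaining $G(x)$, and let $\bar h_x$ be one attaining $G_1(x)$. The latter is chosen measurably in $x$ and compatibly with the lattice of periods.

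\subsection{Approximation by helices}

\begin{lemma}\label{lemChain}
We have $\av{G}\leq C\av{G_1}$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_N$ be the points of $\frac12\mathbb{Z}^3\cap B_{21}$. The balls $B_1(x+y_i)$ cover $B_{20}(x)$. If $y_i$ and $y_j$ are neighbours, the two balls share a ball of radius $\frac12$, so Lemma \ref{lemCompare} gives
\begin{equation}
\|\bar h_{x+y_i}-\bar h_{x+y_j}\|^2_{C^1(B_{25}(x))}\leq C\big(G_1(x+y_i)+G_1(x+y_j)\big).
\end{equation}
Joining each $y_i$ to the origin by a chain of neighbours, we obtain $\md(b,\bar h_x;B_{20}(x))\leq C\sum_iG_1(x+y_i)$. Now take the mean.
\end{proof}

Next we construct approximating helices which vary smoothly wherever $G$ is small. If $|y-x|\leq19$ then $G_1(y)\leq G(x)$, and Lemma \ref{lemCompare} gives
\begin{equation}\label{eqBar}
\|\bar h_y-h^*_x\|_{C^1(B_{20}(x))}\leq CG(x)^{1/2}.
\end{equation}
Take $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and put $\hat b(y)=\int\phi(y-y')\bar h_{y'}(y)\,dy'$. This function is smooth and bounded in $C^1$, and $\|\hat b-h^*_x\|_{C^1(B_{18}(x))}\leq CG(x)^{1/2}$ by \eqref{eqBar}. For a small constant $g_0>0$ define
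\begin{equation}
U_0=\{G\leq g_0\},\qquad U=\{\dist(\cdot,U_0)<5\},\qquad \zeta=\big(1-\dist(\cdot,U_0)\big)_+,
\end{equation}
with $U=\emptyset$ and $\zeta=0$ if $U_0$ is empty.

We fix $g_0$, independently of $b$ and $\delta$, so that two things hold for every $x\in U_0$. First, every $\bar h_y$ with $|y-x|\leq19$ has the handedness of $h_x^*$. Second, on $B_{18}(x)$ the function $\hat b$ lies in a neighbourhood of $\mm_\ep$ on which the nearest point projection $\pi_\ep$ is smooth, uniformly in $\delta$. Then the handedness $\tau(y)$ of $\bar h_y$ is locally constant on $U$, and $\tilde b=\pi_\ep(\hat b)$ is a smooth map $U\to\mm_\ep$ with bounded gradient. We extend $\tilde b$ by zero.

For $y\in U$ let $h_y$ be the helix of handedness $\tau(y)$ with $h_y(y)=\tilde b(y)$. For $y\notin U$ let $h_y=\bar h_y$.

\begin{lemma}\label{lemFit}
For all $x\in\R^3$ and $y\in B_4(x)$,
\begin{equation}\label{eqFit}
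\|h_y-h^*_x\|_{C^1(B_{20}(x))}+\|\tilde b-h^*_x\|_{C^1(B_4(x)\cap U)}\leq CG(x)^{1/2}.
\end{equation}
In particular $\md(b,h_x;B_3(x))\leq CG(x)$. Moreover $1-\zeta+|\nabla\zeta|\leq CG$ almost everywhere.
\end{lemma}
\begin{proof}
If $x\notin U_0$, then \eqref{eqFit} holds because its left-hand side is bounded and $G(x)>g_0$. If $x\in U_0$, the bound on $\tilde b$ follows from that on $\hat b$, as $\pi_\ep(h_x^*)=h_x^*$. The bound on $h_y$ then follows from Lemma \ref{lemCompare}. The estimate for $\md$ is the triangle inequality. Finally, $1-\zeta+|\nabla\zeta|$ is bounded and vanishes almost everywhere on $U_0$.
\end{proof}

\subsection{The linear term}

For each $x$, the first variation $D\Phi_x(h_x)(b-h_x)$ is of order $\eta G(x)^{1/2}$. We now show that its mean is of order $\eta\av{G}$. The Euler--Lagrange equation reduces it to a linear function of the frame gradient of $\tilde b$, and stationarity in $q$ and $\theta$ forces this function to be a null Lagrangian, up to quadratic errors.

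\begin{proposition}\label{propLinear}
We have $\big|\av{D\Phi_x(h_x)(b-h_x)}\big|\leq C\eta\av{G}$.
\end{proposition}
\begin{proof}
We write $\approx$ for equality up to an error of at most $C\eta\av{G}$. Since $\av{1-\zeta}\leq C\av{G}$, a factor $\zeta$, evaluated at any translate of $x$, may be inserted in or removed from an integrand which is bounded by $C\eta$.

\emph{Step 1: replacing $b$ by $\tilde b$.} If $\zeta(x)>0$ then $B_4(x)\subset U$. Inserting $\zeta(x)$, we have $\av{D\Phi_x(h_x)(b-h_x)}\approx I_1+I_2$, where
\begin{equation}
\begin{split}
I_1&=\av{\zeta(x)\int m(h_x;x,y)\cdot\big(b(y)-\tilde b(y)\big)\,dy},\\
I_2&=\av{\zeta(x)\int m(h_x;x,y)\cdot\big(\tilde b(y)-h_x(y)\big)\,dy}.
\end{split}
\end{equation}
By \eqref{eqm} and \eqref{eqFit}, replacing $h_x$ by $h_y$ changes $m$ by at most $C\eta G(x)^{1/2}$. Also $\|b-\tilde b\|_{L^2(B_3(x))}\leq CG(x)^{1/2}$ where $\zeta(x)>0$. We may therefore make this replacement in $I_1$, and then replace $\zeta(x)$ by $\zeta(y)$. By periodicity we may take the mean over $y$ and the integral over $x$. The result is zero by the last identity in \eqref{eqm}. Thus $I_1\approx0$.

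\emph{Step 2: reduction to the frame gradient.} Let $\tilde R$ be a local smooth frame for $\tilde b$ in $U$, with matrix $\tilde\Omega$, and put $Z=\tilde\Omega-\Omega^\tau$. By \eqref{eqFit}, $|Z|\leq CG(x)^{1/2}$ on $B_4(x)\cap U$. For $x'\in U$ we have
\begin{equation}
h_{x'}(y)=\tilde R(x')\cdot h^\tau\big(\tilde R(x')^T(y-x')\big).
\end{equation}
By \eqref{eqODE}, the derivative of this expression in $x'$ is affine in $\tilde\Omega(x')$. It vanishes when $\tilde\Omega(x')=\Omega^\tau$, since for the frame of an exact helix the expression does not depend on $x'$. The derivative in the direction $\xi$ is therefore
\begin{equation}\label{eqJacobi}
\tilde R\cdot\Big(\mathsf{j}_\tau\big(\tilde R^T(y-x')\big)\,Z\tilde R^T\xi\Big),\qquad\text{where}\quad \mathsf{j}_\tau(z)\vartheta=\frac{d}{dt}\Big|_{t=0}e^{t[\vartheta]}\cdot h^\tau\big(e^{-t[\vartheta]}z\big),
\end{equation}
and $\tilde R,Z$ are evaluated at $x'$.

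In $I_2$ write $y=x+\xi$ and $x_t=x+t\xi$. Since $\tilde b(y)=h_y(y)$,
\begin{equation}
\tilde b(y)-h_x(y)=\int_0^1\frac{d}{dt}h_{x_t}(y)\,dt,
\end{equation}
and by \eqref{eqJacobi} the integrand is at most $CG(x)^{1/2}$. As in Step 1, we may replace $m(h_x;x,y)$ by $m(h_{x_t};x,y)$ and $\zeta(x)$ by $\zeta(x_t)$. For fixed $t$ and $\xi$ we take $x_t$ as the new variable in the mean. We then take $\tilde R(x_t)^T\xi$ as the new variable of integration, and use the covariance of $m$. This gives
\begin{equation}\label{eqEll}
\begin{gathered}
I_2\approx\av{\zeta\,\ell_\tau(Z)},\\
\ell_\tau(Z)=\int_0^1\!\!\int m\big(h^\tau;-t\xi,(1-t)\xi\big)\cdot\mathsf{j}_\tau\big((1-t)\xi\big)Z\xi\,d\xi\,dt.
\end{gathered}
\end{equation}
The linear forms $\ell_{\pm1}$ do not depend on $b$, and have norm at most $C\eta$. The helix $h^\tau$ is invariant under the rotation $\sigma$, so the substitution $\xi\mapsto\sigma\xi$ shows that $\ell_\tau(\sigma Z\sigma)=\ell_\tau(Z)$. Hence $\ell_\tau(Z)$ does not depend on the choice of frame, and involves only the five entries $Z_{11},Z_{22},Z_{33},Z_{13},Z_{31}$.

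\emph{Step 3: varying the pitch and the cone angle.} Fix the interaction and $\tau$. Let $b^s$ be a helix of handedness $\tau$ with parameters $(q_\ep+s\dot q,\theta_\ep+s\dot\theta,b_\ep)$, where $\dot q,\dot\theta\in\R$, and let $\Omega_s$ be its matrix. Let $h_x^s\in\mh_\ep$ have handedness $\tau$ and agree with $b^s$ at $x$, so that $b^s-h^s_x=O(s)$ in $C^1(B_4(x))$. The calculation of Step 2, with $\zeta=1$ and $\tilde b=b^s$, gives
\begin{equation}
\av{D\Phi_x(h^s_x)(b^s-h^s_x)}=\ell_\tau(\Omega_s-\Omega^\tau)+O(s^2).
\end{equation}
By Taylor's theorem, Proposition \ref{propFirst} and \eqref{eqAverage}, the left-hand side equals $\mf(b^s)-\mf_*+O(s^2)$. This is $O(s^2)$ by Proposition \ref{propHelix}. Therefore $\ell_\tau$ vanishes on the tangent plane at $\Omega^\tau$ to the surface $(q,\theta)\mapsto\tau q\,u_\tau\otimes u_\tau$.

\emph{Step 4: null Lagrangians.} The functions $\omega_{13}-\omega_{31}$, $M_1$ and $M_2$ vanish on this surface. Their differentials at $\Omega^\tau$ are
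\begin{equation}
Z_{13}-Z_{31},\qquad \Omega^\tau_{33}Z_{22},\qquad \Omega^\tau_{33}Z_{11}+\Omega^\tau_{11}Z_{33}-\Omega^\tau_{13}(Z_{13}+Z_{31}).
\end{equation}
These are linearly independent, uniformly for small $\delta$. They therefore span the linear forms in the five entries which vanish on the two-dimensional tangent plane. It follows that there are numbers $\alpha_i^\tau$, with $|\alpha_i^\tau|\leq C\eta$, such that in $U$
\begin{equation}
\begin{split}
\ell_\tau(Z)&=\alpha_0^\tau(\tilde\omega_{13}-\tilde\omega_{31})+2\alpha_1^\tau M_1(\tilde\Omega)+2\alpha_2^\tau M_2(\tilde\Omega)+O(\eta|Z|^2)\\
&=\dv\big(\alpha_0^\tau e_2+\alpha_1^\tau Y_1+\alpha_2^\tau Y_2\big)+O(\eta G).
\end{split}
\end{equation}
Here we used Lemma \ref{lemNull} for the frame $\tilde R$, and the fact that $\tau$ is locally constant. The fields $e_2,Y_1,Y_2$ are bounded, and are unchanged when $\tilde R$ is replaced by $\tilde R\sigma$, so they are defined on all of $U$. As $\zeta$ is supported in $U$, integration by parts gives
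\begin{equation}
|\av{\zeta\,\ell_\tau(Z)}|\leq C\eta\av{|\nabla\zeta|+G}\leq C\eta\av{G}.
\end{equation}
With Step 1 and \eqref{eqEll}, this completes the proof.
\end{proof}

\subsection{The ground states}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The parameters are those of Proposition \ref{propHelix}, and the statement about low temperatures is Proposition \ref{propLowT} below. We may assume that $\mf(b)<\infty$. Apply Corollary \ref{corLocal} around each $x$ with the helix $h_x$, and take the mean. By \eqref{eqAverage}, Lemmas \ref{lemChain} and \ref{lemFit}, and Proposition \ref{propLinear},
\begin{equation}
\mf(b)-\mf_*\geq c_\alpha\big(\av{G_1}-C\alpha\av{G_1}\big)-C\eta\av{G_1},
\end{equation}
where $C$ does not depend on $\alpha$. We first choose $\alpha$ with $C\alpha\leq\frac14$, and then $\delta_0\leq\delta_\alpha$ so small that $C\eta\leq\frac14c_\alpha$. This gives
\begin{equation}\label{eqStrong}
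\mf(b)-\mf_*\geq\tfrac12c_\alpha\av{G_1},
\end{equation}
which implies \eqref{eqMain}. If $\mf(b)=\mf_*$, then $G_1$ vanishes identically, so $b$ agrees with a helix on every unit ball. By Lemma \ref{lemCompare} this is the same helix for all balls. Conversely, helices are periodic and have energy $\mf_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBox}]
The density of $\mathcal{C}$ is constant on a helix. By \eqref{eqFrame} it converges as $\delta\to0$ to $\rho^2(\omega_{11}+\omega_{33})=\tau\rho^2q_0$. So it equals $\tau\mathcal{C}_*$, with $\mathcal{C}_*>0$ if $\delta_0$ is small.

Minimisers among $L\mathbb{Z}^3$-periodic fields exist by the direct method, because $\psi_s$ is convex and the bounded kernel $K$ defines a compact operator. A helix with axis $E_3$ and parameters $(q,\theta_\ep,b_\ep)$ is admissible when $q\in\frac{2\pi}L\mathbb{N}$, and we can choose $|q-q_\ep|\leq2\pi/L$. By stationarity in $q$ its energy is at most $\mf_*+CL^{-2}$. Hence any minimiser $b$ has $\mf(b)-\mf_*\leq CL^{-2}$. By \eqref{eqStrong} and Lemma \ref{lemChain}, $\av{G}\leq CL^{-2}$.

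The function $s=\zeta\tau$ is Lipschitz and periodic, and $\av{1-|s|+|\nabla s|}\leq CL^{-2}$ by Lemma \ref{lemFit}. The Poincar\'e inequality on the torus gives $\av{|s-\av{s}|}\leq CL\av{|\nabla s|}\leq CL^{-1}$. Consequently there is $\tau_0=\pm1$ with $\av{|s-\tau_0|}\leq CL^{-1}$.

Comparing $b$ with $\bar h_x$, the average over $B_1(x)$ of the density of $\mathcal{C}(b)$ differs from $\tau(x)\mathcal{C}_*$ by at most $CG(x)^{1/2}$. Taking the mean, we conclude that
\begin{equation}
|\mathcal{C}(b)-\tau_0\mathcal{C}_*|\leq C\av{G}^{1/2}+C\av{1-\zeta}+C\av{|s-\tau_0|}\leq CL^{-1}.\qedhere
\end{equation}
\end{proof}

\section{Application to low temperatures and to Meyer's model}\label{secApplication}

We first show that Assumption \ref{assBulk} is satisfied.

\begin{proposition}\label{propLowT}
For all $\gamma_1,\gamma_2>0$ there is $T_0>0$ such that Assumption \ref{assBulk} holds for $0<T<T_0$. As $T\to0$, $b_*$ converges to $a_0=a(E_1,E_2)$.
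\end{proposition}
\begin{proof}
Minimising $T\psi_s(b)-v\cdot b+\frac12|v|^2$ over $v\in V$ gives $\psi^0(b)$, while minimising it over $b$ gives
\begin{equation}
\psi^\sharp(v)=\tfrac12|v|^2-T\ln\int e^{v\cdot a/T}\,d\mu.
\end{equation}
Thus $\psi^0$ and $\psi^\sharp$ have the same minimisers. Let $T\Sigma$ be the covariance of $a$ under the probability measure proportional to $e^{v\cdot a/T}d\mu$. Then $\nabla^2\psi^\sharp=I-\Sigma$. At a minimiser $\nabla^2\psi^0=\Sigma^{-1}-I$, so there the two Hessians have the same kernel.

The set $\mathcal{A}=a(\mn)=\SO\cdot a_0$ is a compact three-dimensional manifold contained in a sphere about the origin. As $T\to0$, $\psi^\sharp$ converges locally uniformly to $\frac12\dist(\cdot,\mathcal{A})^2-\frac12|a_0|^2$. The minimisers lie in the bounded set $\mq$, so they approach $\mathcal{A}$. Let $N$ be the normal space of $\mathcal{A}$ at $a_0$, and let $\Delta$ be a disc of small fixed radius about $a_0$ in $a_0+N$. For small $T$ the orbit of every minimiser meets $\Delta$.

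For $a\in\mathcal{A}$ and $w\in N$ we have $a_0\cdot(a_0-a)=\frac12|a-a_0|^2$ and $|w\cdot(a-a_0)|\leq C|w||a-a_0|^2$, where in this proof $C$ is independent of $T$. If $\Delta$ is small enough, it follows that
\begin{equation}
\tfrac14|a-a_0|^2\leq v\cdot(a_0-a)\leq|a-a_0|^2\qquad\text{for }v\in\Delta,\ a\in\mathcal{A}.
\end{equation}
The image of $\mu$ is the invariant measure on $\mathcal{A}$, so comparison with Gaussian integrals shows that the expectation of $|a-a_0|^4$ is at most $CT^2$. Hence $\Sigma w\cdot w\leq CT|w|^2$ for $w\in N$.

For small $T$, then, $\psi^\sharp$ is uniformly convex on $\Delta$. So $\Delta$ contains exactly one minimiser $b_*$, and $b_*\to a_0$. The reflections $\diag(-1,1,1)$ and $\diag(1,1,-1)$ preserve $\Delta$ and $\psi^\sharp$, so $b_*\in V_d$. The inequalities on $\rho$ and $s_i$ hold at $a_0$, and hence at $b_*$. Finally, the Hessian of $\psi^\sharp$ at $b_*$ is non-negative, vanishes on the three-dimensional tangent space of the orbit, and is positive definite on the five-dimensional space $N$. Its kernel is therefore exactly the tangent space.
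\end{proof}

In particular, as $T\to0$ the cone angle in \eqref{eqPitch} satisfies $\tan^4\theta_0\to\gamma_2^2/(2\gamma_1^2+\gamma_2^2)$. At low temperature it is thus less than $\frac\pi4$, and it is small when the polar interaction is weak compared with the nematic one. We conclude with the director model, for which Section \ref{secElastic} suffices.

\begin{proof}[Proof of Theorem \ref{thmMeyer}]
Use the frame $(e_1,e_2,e_3)=(n,p,n\times p)$, and take
\begin{equation}
k_1^2=\kappa,\qquad k_2^2=K_2,\qquad k_3^2=K_2+\kappa,\qquad t=\Lambda/D,\qquad \lambda=t(k_1+k_3)^2.
\end{equation}
Then $D=(k_1+k_3)^2+K_3-K_2$, so that $\Lambda=\lambda+(K_3-K_2)t$ and $c_*=t(k_1+k_3)$. We have
\begin{equation}
\begin{gathered}
(\dv n)^2+|\curl n|^2=|\nabla n|^2+2M_1,\qquad |n\times\curl n|^2=\omega_{21}^2+\omega_{31}^2,\\
K_2|\nabla n|^2+\kappa|\nabla p|^2=\sum_ik_i^2|\omega_i|^2.
\end{gathered}
\end{equation}
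By Lemma \ref{lemNull}, the functions $M_1$, $M_2$ and $\dv e_2$ have mean zero. Proposition \ref{propSquares} therefore shows that the left-hand side of \eqref{eqMeyer} equals
\begin{equation}
\av{\ms(\Omega)+(K_1-K_2)(\dv n)^2+(K_3-K_2)\big(\omega_{21}^2+(\omega_{31}-t)^2\big)}-t^2D.
\end{equation}
This proves the inequality. Equality requires $\ms=0$, so by Proposition \ref{propRigid} the frame is helical, with $\tan^2\theta=k_1/k_3$ and $q\sin\theta\cos\theta=t$. Such frames have $\dv n=\omega_{21}=0$ and $\omega_{31}=t$, so they do give equality.
\end{proof}

\end{document}
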